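\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\M}{\mathbf M}
\newcommand{\e}{\mathbf e}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vx}{\mathbf x}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\vol}{vol}

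\begin{document}

\title{On character sums with eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $N\ge p^{1/8+\eps}$, the proportion of $2\times2$ matrices
with entries in $[1,N]$ which have no square root modulo the prime $p$ is
$5/8+O(p^{-\delta})$. This answers the counting question of Fouvry and
Shparlinski in the whole range of their bound for character sums with
determinants. The main tool is a Burgess bound for characters evaluated at the
eigenvalues of $n\times n$ matrices, which saves a power of $p$ for
$N\ge p^{1/(n^2+n+2)+\eps}$. We also show that in large dimension almost all
matrices are non-squares once $N\ge p^{C/n^2}$ with $C$ large, and we count
$d$-th powers and primitive matrices in dimension two for $N\ge p^{1/6+\eps}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

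\subsection{Matrices without square root}
Let $p$ be a large prime and let $1\le N<p$ be an integer. We use the following
notation:
\begin{itemize}
\item $\M_n(N)$ is the set of $n\times n$ integer matrices with entries in
$[1,N]$, which we also regard as matrices over $\F_p$;
\item $f_A(X)=\det(XI-A)$, and $\Disc A$ is the discriminant of $f_A$;
\item $\mathcal M_n^{\ne\square}(p)$ is the set of $A\in\GL(n,\F_p)$ which are
not of the form $B^2$ with $B\in \GL(n,\F_p)$.
\end{itemize}
Following a suggestion of Ganguly, Fouvry and
Shparlinski~\cite[Question~1.1]{FS} asked for the size of
$\M_2(N)\cap\mathcal M_2^{\ne\square}(p)$ when $N$ is a small power of $p$.
(They allow zero entries, which changes the count by $O(N^3)$.) They proved that
this set has $\gg N^4$ elements for $N\ge p^{1/(8\sqrt{\mathrm e})+\eps}$. For
$N\ge p^{1/8+\eps}$, their estimate for character sums with determinants gives
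the lower bound $(1/2+o(1))N^4$. They also found that the non-squares have
density $5/8+O(1/p)$ among all $2\times2$ matrices over $\F_p$.

The missing eighth consists of the matrices whose two eigenvalues are distinct
quadratic non-residues. Neither the determinant nor the discriminant detects
them, since both are then quadratic residues. Our first result recovers these
matrices with no loss in the range of $N$.

\begin{thm}\label{thm:58}
For every $\eps>0$ there is $\delta>0$ such that, for $p^{1/8+\eps}\le N<p$,
$$
\sharp\left(\M_2(N)\cap\mathcal M_2^{\ne\square}(p)\right)
=\frac58N^4+O\left(N^4p^{-\delta}\right).
$$
\end{thm}

The closest earlier asymptotic formulas concern \emph{elliptic} matrices, that
is, those for which $f_A$ is irreducible modulo $p$. Ganguly and Rajan~\cite{GR}
counted them for $N\ge p^{1/2+\eps}$ and observed that the Burgess bound gives
$p^{1/4+\eps}$. Recently Fouvry, Shparlinski and Xi~\cite{FSX} reached
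$p^{1/8+\eps}$. That problem depends on the Legendre symbol of $\Disc A$ alone.

A zero-free half-plane for Dirichlet $L$-functions has been announced
in~\cite{OAI}. It yields quadratic non-residues below $p^\eps$, and hence
non-square matrices with entries below $p^\eps$. It does not appear to bear on
the missing eighth, because the eigenvalues of a small matrix are usually not
small integers modulo $p$. We make no use of it.

\subsection{Higher dimensions and higher powers}
In~\cite[Section~7]{FS} the same question is raised for $n\times n$ matrices and
for $d$-th powers. As $p\to\infty$, the density of squares in $\GL(n,\F_p)$
tends to $4^{-n}\binom{2n}{n}\sim(\pi n)^{-1/2}$, so in large dimension almost
all matrices are non-squares. The determinant accounts for only half of them,
and its values reach the Burgess length $p^{1/4}$ only at $N=p^{1/(4n)}$. We show
that the non-squares predominate as soon as the exponent is a large multiple of
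$1/n^2$.

\begin{thm}\label{thm:large}
Let $m\ge2$ and $n>4m$ be integers and let $\eps>0$. If $p$ is sufficiently large
in terms of $n$ and $\eps$, and $p^{4m/(n^2-n)+\eps}\le N<p$, then
$$
\sharp\left(\M_n(N)\cap\mathcal M_n^{\ne\square}(p)\right)
\ge\left(1-m^{-1/2}\right)N^{n^2}.
$$
\end{thm}

At the lower end of this range $\M_n(N)$ contains only about $p^{4mn/(n-1)}$ of
the $p^{n^2}$ matrices over $\F_p$.

A matrix of $\GL(2,\F_p)$ is \emph{primitive} if it has order $p^2-1$. These
analogues of primitive roots are counted in~\cite{GR} for $N\ge p^{1/2+\eps}$. We
lower this exponent to $1/6$, and treat all powers at the same time.

\begin{thm}\label{thm:prim}
Let $\eps>0$ and $p^{1/6+\eps}\le N<p$. Uniformly in $d\ge1$, the number of
$A\in\M_2(N)$ which are $d$-th powers in $\GL(2,\F_p)$ is
$$
\left(\frac1{2\gcd(d,p-1)^2}+\frac1{2\gcd(d,p^2-1)}
+O\left(\frac{(\log\log p)^3}{\log p}\right)\right)N^4.
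$$
The number of primitive $A\in\M_2(N)$ is
$$
\left(\frac{\varphi(p^2-1)}{2(p^2-1)}
+O\left(\frac{(\log\log p)^3}{\log p}\right)\right)N^4.
$$
\end{thm}

Since $\varphi(p^2-1)\gg p^2/\log\log p$, the second main term always dominates
its error term.

\subsection{Oscillation of characters at eigenvalues}
Theorem~\ref{thm:58} rests on the following estimate, which holds in every
dimension.

\begin{thm}\label{thm:eig}
For every $n\ge2$ and $\eps>0$ there is $\delta>0$ such that
$$
\sum_{A\in\M_n(N)}\ \sum_{\substack{\lambda\in\F_p\\ f_A(\lambda)=0}}
\chi(\lambda+M)\ll N^{n^2}p^{-\delta}
$$
for every non-principal character $\chi$ modulo $p$, every $M\in\F_p$ and
$$
p^{1/(n^2+n+2)+\eps}\le N<p .
$$
\end{thm}

For $n=1$ the same statement is the theorem of Burgess~\cite{Bu}, with exponent
$1/4$. The next exponents are $1/8$, $1/14$ and $1/22$. From $n=3$ onwards they
are smaller than $1/(4n)$, so there is cancellation even when all the
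coefficients of $f_A$ are well below $p^{1/4}$.

The proof has three steps. First, the shift $A\mapsto A+vI$ moves every
eigenvalue along an interval. Second, a mean value theorem of Shao~\cite{Sh}
shows that $\chi$ cancels on an interval of length $H$ unless its starting point
lies in a set of size about $p^{1/2}/H$. Third, and this is the main work, we
show that the eigenvalues cannot concentrate on any set much smaller than
$N^{n(n+1)/2}$ when $N\le p^{1/n^2}$. Taking $H$ close to $N$ gives the exponent.

For Theorem~\ref{thm:prim} we need characters of both eigenvalues at once. Let
$\LL$ be one of the $\F_p$-algebras $\F_p\times\F_p$ and $\F_{p^2}$, with
non-trivial automorphism $z\mapsto z'$. For a character $\psi$ of $\LL^*$,
extended by zero to $\LL$, put
$$
K_\psi(A)=\sum_{\substack{z\in\LL,\ z\ne z'\\ z+z'=\Tr A,\ zz'=\det A}}\psi(z).
$$

\begin{thm}\label{thm:torus}
Let $\eps>0$ and $p^{1/6+\eps}\le N<p$. Uniformly over non-trivial $\psi$,
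$$
\sum_{A\in\M_2(N)}K_\psi(A)\ll N^4\frac{(\log\log p)^3}{\log p}.
$$
\end{thm}

Here we extract a prime factor of moderate size from the trace. This device is
borrowed from~\cite[Section~6]{FS}, whose authors attribute it to Korolev.

\section{Conventions and classical tools}

\subsection{Conventions}
Implied constants may depend on $n$ and on the fixed positive parameters $\eps$,
$\eta$ and $\kappa$. We may and do assume that $\eps$ is small and that $p$ is
large. We write $\e(\xi)=\exp(2\pi\mathrm i\xi)$, and $\overline a$ for the
inverse of $a$ modulo $p$. We often use the bound $\tau(q)=q^{o(1)}$ for the
divisor function. A \emph{box} is a product of intervals, and polynomials are
identified with their vectors of coefficients. We put
$$
\cB_n(N)=\left\{c_1X^{n-1}+\dots+c_n\in\Z[X]:\ |c_i|\le N^i\right\},
\qquad \nu=\frac{n(n+1)}2 .
$$
Thus $\sharp\cB_n(N)\asymp N^\nu$, and $f_A\in X^n+\cB_n(nN)$ for
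$A\in\M_n(N)$.

\subsection{The Burgess bound on average}
For a non-principal character $\chi$ modulo $p$ and an integer $H\ge1$, let
$$
\theta_H(x)=\frac1H\left|\sum_{w=1}^H\chi(x+w)\right|.
$$
The next lemma is the prime case of the mean value theorem of Shao~\cite{Sh},
which sharpens a result of Heath-Brown~\cite{HB}.

\begin{lemma}\label{lem:Shao}
Fix an integer $r\ge1$ and $\eta>0$. Let $p^{1/(2r)+\eta}\le H\le p$, and let
$0\le x_1<\dots<x_J<p$ be integers with $x_{j+1}-x_j\ge H$. Then
$$
\sum_{j=1}^J\theta_H(x_j)^{2r}\ll_{r,\eta} H^{-2}p^{1/2+1/(2r)+\eta}.
$$
\end{lemma}

\begin{lemma}\label{lem:exc}
For all $\kappa,\eps>0$ there is $\delta>0$ such that, for $p^\kappa\le H\le p$,
$$
\sharp\left\{x\in\F_p:\ \theta_H(x)>p^{-\delta}\right\}\ll H^{-1}p^{1/2+\eps}.
$$
\end{lemma}

\begin{proof}
Choose $r$ with $1/r\le\min(\kappa,\eps/2)$, and put $\eta=1/(2r)$ and
$\delta=\eps/(4r)$. If the set has $E$ elements, a greedy choice gives
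$J\ge E/H$ of them spaced as in Lemma~\ref{lem:Shao}. Hence
$EH^{-1}p^{-\eps/2}\ll H^{-2}p^{1/2+\eps/2}$.
\end{proof}

\subsection{Values of polynomials}
We need a crude form of the sieve of Ekedahl~\cite{Ek}, and we include its short
proof.

\begin{lemma}\label{lem:gcd}
Let $s\ge2$ and let $F,G\in\Z[x_1,\dots,x_s]$ be fixed non-zero polynomials,
coprime over $\Q$, with $F$ of degree $e\ge1$. There is $\sigma>0$ such that, for
$1\le Y\le N$, all but $O(N^{s+o(1)}Y^{-\sigma})$ integer points
$\vx\in[1,N]^s$ satisfy
$$
|F(\vx)|\ge N^e/Y,\qquad G(\vx)\ne0,\qquad \gcd(F(\vx),G(\vx))\le Y.
$$
\end{lemma}

\begin{proof}
After a unimodular substitution, which enlarges the cube by a bounded factor, we
may assume that $x_s^e$ has a coefficient $a\ne0$ in $F$. Write
$\vx=(\vx',x_s)$. For given $\vx'$, the inequality $|F(\vx)|<N^e/Y$ confines
$x_s$ to $e$ intervals of length $O(NY^{-1/e})$.

By coprimality, the ideal $(F,G)$ contains a non-zero $E\in\Z[\vx']$. We discard
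the $O(N^{s-1})$ zeros of $EG$. For each remaining $\vx'$, the number
$q=\gcd(F(\vx),G(\vx))$ divides $E(\vx')\neq0$, and so takes $N^{o(1)}$ values.
Suppose that $q>Y$ divides $F(\vx',y)$ for distinct integers $y=y_0,\dots,y_e$. By
Lagrange interpolation, $q$ divides $a\prod_{i<j}(y_i-y_j)$, so
$\max|y_i-y_j|\gg Y^\sigma$ with $\sigma=2/(e^2+e)\le 1/e$. Each such $q$
therefore arises from $O(NY^{-\sigma})$ values of $x_s$.
\end{proof}

\subsection{Lattice points}

\begin{lemma}\label{lem:lattice}
Let $\Lambda\subset\R^k$ be a lattice of full rank, let $\cK$ be a closed box
centred at the origin, and let $T\ge1$. For every closed box $\cC$ contained in a
translate of $T\cK$,
$$
\sharp(\Lambda\cap\cC)=\frac{\vol\cC}{\det\Lambda}
+O_k\left(T^{k-1}\,\sharp(\Lambda\cap\cK)\right).
$$
\end{lemma}

\begin{proof}
Let $\mu_1\le\dots\le\mu_k$ be the successive minima of $\Lambda$ for the norm
with unit ball $\cK$. In a reduced basis, the vector with coordinates $(x_i)$ has
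norm $\asymp\max|x_i|\mu_i$. Hence
$\sharp(\Lambda\cap\cK)\gg\prod_i\max(1,\mu_i^{-1})$. In these coordinates $\cC$
is a convex subset of a box with sides $O(T/\mu_i)$. By the lemma of
Davenport~\cite{Da}, the error is $O(\max_{0\le j<k}T^j/(\mu_1\cdots\mu_j))$, and
the result follows.
\end{proof}

\section{Characteristic polynomials of small matrices}

Let $h_A$ be the characteristic polynomial of the matrix obtained from $A$ by
deleting the last row and column. For $A\in\M_n(N)$ the pair $(f_A,h_A)$ lies in a
box with $\asymp N^{n^2}$ points, as many as there are matrices. We show that this
pair almost determines a typical $A$. The argument adapts the correspondence
between matrices and ideals due to Latimer and MacDuffee~\cite{LM}.

\begin{prop}\label{prop:fibre}
For every $n\ge2$ and $0<\eta\le1$ there is $\delta>0$ with the following
property. For every $N$ there is a set $\cG\subseteq\M_n(N)$, omitting
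$O(N^{n^2-\delta})$ matrices, on which each fibre of $A\mapsto(f_A,h_A)$ has
$O(N^\eta)$ elements. In particular, each polynomial equals $f_A$ for
$O(N^{n^2-\nu+\eta})$ matrices $A\in\cG$.
\end{prop}

\begin{proof}
Put $k=n-1$ and write
$$
A=\begin{pmatrix}A_0&\vb\\ \vc^t&a\end{pmatrix},\qquad
K=(\vb,A_0\vb,\dots,A_0^{k-1}\vb),\qquad
K^*=(\vc,A_0^t\vc,\dots,(A_0^t)^{k-1}\vc).
$$
The Schur complement formula gives
$$
f_A/h_A=X-a-\sum_{i\ge0}s_iX^{-i-1},\qquad s_i=\vc^tA_0^i\vb .
$$
So $(f_A,h_A)$ determines $a$, all the $s_i$, and
$$
\Delta=\det(s_{i+j})_{0\le i,j<k}=\det K\cdot\det K^* .
$$

\emph{Step 1: the set $\cG$.}
As a polynomial in the entries of $A$, $\Delta$ is a non-zero form of degree
$k(k+1)$. It is coprime to $\Disc h_A$. This is clear for $k=1$. For $k\ge2$, a
common irreducible factor would involve $A_0$ only and would divide $\det K$ or
$\det K^*$. It would define a hypersurface of complex matrices $A_0$ with no
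cyclic vector. But for such a matrix $A_0-\lambda I$ has rank at most $k-2$ for
some $\lambda$, which is a condition of codimension three.

Put $Y=N^{\eta/(3k^2)}$ and let $\cG$ be the set of $A\in\M_n(N)$ with
$$
|\Delta|\ge N^{k(k+1)}/Y,\qquad \Disc h_A\ne0,\qquad
\gcd(\Delta,\Disc h_A)\le Y .
$$
By Lemma~\ref{lem:gcd} it omits $O(N^{n^2-\delta})$ matrices. The $j$-th columns
of $K$ and $K^*$ have entries $O(N^j)$, so on $\cG$ we have
\begin{equation}\label{eq:detK}
|\det K|\gg N^{k(k+1)/2}/Y .
\end{equation}

\emph{Step 2: counting ideals.}
Fix a pair $(f,h)$ and put $R=\Z[X]/(h)$. For $A\in\cG$ in the fibre of $(f,h)$,
the map $g\mapsto g(A_0)\vb$ is an isomorphism from $R\otimes\Q$ to $\Q^k$, with
matrix $K$. The inverse image $L_A$ of $\Z^k$ is an $R$-module which contains $R$
with index $|\det K|$. Hence $\Delta L_A$ is an ideal of $R$ containing $\Delta$.

We count these ideals at each prime $\ell\mid\Delta$. Let $\ell^v\,\|\,\Delta$ and
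$\ell^w\,\|\,\Disc h$. Every subgroup of $(\Z/\ell^v\Z)^k$ is generated by $k$
elements, so $R_\ell=R\otimes\Z_\ell$ has at most $\ell^{k^2v}$ ideals
$\mathfrak a$ containing $\ell^v$. For a second bound, let $\mathcal O$ be the
maximal order of $R\otimes\Q_\ell$. Then $\ell^w\mathcal O\subseteq R_\ell$, so
$$
\ell^w\mathfrak a\mathcal O\subseteq\mathfrak a\subseteq\mathfrak a\mathcal O .
$$
Since $\mathcal O$ is a product of discrete valuation rings, there are at most
$(v+1)^k$ choices for $\mathfrak a\mathcal O$, and then at most $\ell^{k^2w}$
choices for $\mathfrak a$. Taking the better bound at each prime, we find that
$L_A$ takes at most
$$
\tau(|\Delta|)^k\gcd(\Delta,\Disc h)^{k^2}\le N^{o(1)}Y^{k^2}
$$
values on the fibre.

\emph{Step 3: counting bases.}
Suppose that $A$ and $\widetilde A$ lie in the fibre and that
$L_A=L_{\widetilde A}$. Then $\gamma=\widetilde KK^{-1}\in\GL(k,\Z)$, and
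$$
\widetilde A_0=\gamma A_0\gamma^{-1},\qquad \widetilde\vb=\gamma\vb,\qquad
\widetilde\vc^{\,t}=\vc^t\gamma^{-1},\qquad \widetilde a=a .
$$
By Cramer's rule, each entry of $(\det K)\gamma$ is the determinant of a matrix
obtained by replacing a row of $K$ with a row of $\widetilde K$. Such a
determinant is $O(N^{k(k+1)/2})$. By~\eqref{eq:detK} the entries of $\gamma$ are
$O(Y)$. So the fibre has $O(N^{o(1)}Y^{2k^2})=O(N^\eta)$ elements.

The last assertion follows because $h_A$ takes $O(N^{n^2-\nu})$ values.
\end{proof}

\section{Proof of Theorem~\ref{thm:eig}}\label{sec:eig}

\subsection{Roots of small polynomials do not concentrate}

\begin{lemma}\label{lem:roots}
Let $n\ge2$, $\cE\subseteq\F_p$, $F\in\Z[X]$ and $2\le Z\le\min(N,p^{1/n^2})$. The
number of $g\in\cB_n(N)$ such that $F+g$ has a zero in $\cE$ is
$$
\ll N^\nu\left(Z^{-1/2}+\left(Z^{-\nu}\,\sharp\cE\right)^{1/2}\right).
$$
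\end{lemma}

\begin{proof}
We may assume that $1\le\sharp\cE\le Z^\nu$, and we put
$Y=(Z^\nu/\sharp\cE)^{1/2}$. Cover $\cB_n(N)$ by $O((N/Z)^\nu)$ boxes, in each of
which any two polynomials differ by an element of $\cB_n(Z)$. If $F+g_1$ and
$F+g_2$ vanish at $\lambda$, so does $g_1-g_2$. It is therefore enough to prove
that
\begin{equation}\label{eq:W}
\sharp\left\{(g,\lambda)\in\cB_n(Z)\times\cE:\ g(\lambda)=0\right\}
\ll Z^{\nu-1/2}+Z^\nu/Y+Y\sharp\cE .
\end{equation}
The polynomial $g=0$ contributes $\sharp\cE$. Any other $g\in\cB_n(Z)$ is non-zero
modulo $p$, and so has fewer than $n$ zeros. Call $g$ \emph{generic} if it has
degree $n-1$, is irreducible over $\Q$, and has content at most $Y$.

We first count the other polynomials. There are $O(Z^{\nu-1})$ with $c_1=0$. Those
with $c_1\ne0$ and content greater than $Y$ number
$\ll\sum_{Y<q\le Z}Z^\nu q^{-n}\ll Z^\nu/Y$. There are $O(Z^{\nu-n})$ which vanish
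at one of the integers $0,\dots,n-2$. We sort the rest into $O(Z^{\nu-1})$ classes
modulo integer multiples of $\Pi=X(X-1)\cdots(X-n+2)$. Within a class, the
non-zero values $g(0),\dots,g(n-2)$ are fixed. A factor of $g$ in $\Z[X]$ of
degree between $1$ and $n-2$ is determined by its values at these points, which
divide those of $g$. So there are $Z^{o(1)}$ possible factors. Each is coprime to
$\Pi$, and hence divides at most one member of the class. Altogether there are
$O(Z^{\nu-1/2}+Z^\nu/Y)$ non-generic polynomials.

Now let $g_1$ and $g_2$ be generic, with a common zero modulo $p$. Their resultant
is divisible by $p$. If $c_i$ is given weight $i$, every monomial of the resultant
has weight $(n-1)^2+2(n-1)=n^2-1$. The resultant is thus
$O(Z^{n^2-1})=O(p^{1-1/n^2})$, so it vanishes, and $g_1$ and $g_2$ are
proportional. Hence each $\lambda$ is a zero of at most $2Y$ generic polynomials.
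This proves~\eqref{eq:W}.
\end{proof}

\subsection{Choice of the parameters}
Note that $2\nu+2=n^2+n+2$, and put
\begin{equation}\label{eq:HZ}
H=\left\lfloor p^{1/(2\nu+2)}\right\rfloor,\qquad Z=p^{1/(2\nu+2)+\eps}.
\end{equation}
For small $\eps$ we have $Z\le p^{1/n^2}$. Let $\cE$ be the set in
Lemma~\ref{lem:exc}. As $\nu\ge3$,
$$
\sharp\cE\ll p^{\nu/(2\nu+2)+\eps}\le Z^\nu p^{-2\eps}.
$$
Applying Lemma~\ref{lem:roots} to the set $\cE-M$, we obtain the following.

\begin{lemma}\label{lem:most}
There is $\delta_1>0$, depending only on $n$ and $\eps$, with the following
property. Let $H$ and $Z$ be given by~\eqref{eq:HZ}, and let $N\ge Z$,
$F\in\Z[X]$ and $M\in\F_p$. For all but $O(N^\nu p^{-\delta_1})$ polynomials
$g\in\cB_n(N)$, every zero $\lambda\in\F_p$ of $F+g$ satisfies
$\theta_H(\lambda+M)\le p^{-\delta_1}$.
\end{lemma}

\subsection{Concluding the proof}
Replacing $A$ by $A+vI$, with $1\le v\le H$, changes $\M_n(N)$ by $O(HN^{n^2-1})$
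matrices and adds $v$ to every eigenvalue. Averaging over $v$, and using
$H\le Np^{-\eps}$, we see that the sum in Theorem~\ref{thm:eig} has absolute value
at most
$$
\sum_{A\in\M_n(N)}\ \sum_{f_A(\lambda)=0}\theta_H(\lambda+M)
+O\left(N^{n^2}p^{-\eps}\right).
$$
Apply Lemma~\ref{lem:most} with $F=X^n$ and with $nN$ in place of $N$. The inner
sum is at most $np^{-\delta_1}$ unless $f_A$ belongs to a set of
$O(N^\nu p^{-\delta_1})$ polynomials. By Proposition~\ref{prop:fibre} with
$\eta=\delta_1/2$, and since $N<p$, this happens for
$O(N^{n^2}p^{-\delta_1/2}+N^{n^2-\delta})$ matrices, with some $\delta>0$. As
$N\ge Z$, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:58}}\label{sec:58}

\subsection{Reduction to four sums}
In this section $\chi$ is the Legendre symbol. Only $O(N^3)$ matrices of
$\M_2(N)$ have $p\mid\det A\cdot\Disc A$. For any other $A$, a square root commutes
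with $A$ and so lies in $\F_p[A]$. If $\chi(\Disc A)=1$, this algebra is
$\F_p\times\F_p$, and $A$ is a square exactly when both eigenvalues are quadratic
residues. If $\chi(\Disc A)=-1$, it is $\F_{p^2}$, and $A$ is a square exactly when
its norm $\det A$ is a quadratic residue. In both cases the indicator function of
the squares equals
$$
\frac18\bigl(1+\chi(\det A)\bigr)\bigl(3-\chi(\Disc A)\bigr)
+\frac14\sum_{\substack{\lambda\in\F_p\\ f_A(\lambda)=0}}\chi(\lambda).
$$
The constant term is $3/8$, and Theorem~\ref{thm:eig} handles the last term. It
remains to save a power of $p$ in the sums of $\chi(\Disc A)$, $\chi(\det A)$ and
$\chi(\det A\cdot\Disc A)$. The first two are treated in~\cite{FSX}
and~\cite{FS} respectively. We deduce all three from Lemma~\ref{lem:most}.

Let $H=\lfloor p^{1/8}\rfloor\le Np^{-\eps}$ and $\theta=\theta_H$. Since
$m\overline j$ is the zero of $jX-m$, Lemma~\ref{lem:most} with $n=2$, $F=0$ and
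$M=0$ gives
\begin{equation}\label{eq:frac}
\sum_{\substack{|j|\le4N\\ p\nmid j}}\ \sum_{|m|\le16N^2}\theta(m\overline j)
\ll N^3p^{-\delta_1}.
\end{equation}
Also, averaging over shifts shows that for every interval of integers $\mathcal I$,
\begin{equation}\label{eq:shift}
\left|\sum_{t\in\mathcal I}\chi(x+t)\right|\le\sum_{t\in\mathcal I}\theta(x+t)+2H .
\end{equation}

\subsection{The discriminant}
For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we have
$\Disc A=(a-d)^2+4bc$. Let $r(b,m)$ count the pairs $(e,c)$ with $|e|<N$,
$1\le c\le N$ and $e^2+4bc=m$. The divisor bound, applied to
$e_1^2-e_2^2=4b(c_2-c_1)$, gives $\sum_{b\le N}\sum_m r(b,m)^2\le N^{3+o(1)}$. We
apply~\eqref{eq:shift} to the sum over $c$, and then Cauchy's inequality
and~\eqref{eq:frac}. As $\theta\le1$, we obtain
\begin{equation}\label{eq:disc}
\begin{split}
\sum_{A\in\M_2(N)}\chi(\Disc A)
&\ll N\sum_{b\le N}\sum_m r(b,m)\,\theta(m\overline{4b})+HN^3\\
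&\ll N^{4+o(1)}p^{-\delta_1/2}+N^4p^{-\eps}.
\end{split}
\end{equation}

\subsection{The determinant with a weight}
Let $\alpha(A)$ be either $1$ or $\chi(\Disc A)$, and put
$S=\sum_{A\in\M_2(N)}\alpha(A)\chi(\det A)$. Let $\eta>0$ be small and
$U=\lfloor Np^{-\eta}\rfloor$. The shift $A\mapsto A+vI$ preserves $\alpha(A)$, and
$\det(A+vI)=u+tv+v^2$ with $t=\Tr A$ and $u=\det A$. We average over $1\le v\le U$.
By Proposition~\ref{prop:fibre} and Cauchy's inequality, there is
$\delta=\delta(\eta)>0$ such that
\begin{equation}\label{eq:S}
S\ll N^{1+\eta}U^{-1}\left(N^3W\right)^{1/2}+UN^3+N^{4-\delta},
\end{equation}
where
$$
W=\sum_{1\le t\le2N}\ \sum_{|u|\le N^2}\left|\sum_{v=1}^U\chi(u+tv+v^2)\right|^2 .
$$
Expand the square as a sum over $v_1$ and $v_2$. The terms with $v_1=v_2$ give
$O(UN^3)$. Suppose that $j=v_2-v_1\ne0$, and fix the value $m=u+tv_1+v_1^2$. Then
$t$ runs over an interval, and
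$$
u+tv_2+v_2^2=m+j(t+v_1+v_2).
$$
We apply~\eqref{eq:shift} to the sum over $t$, and sum over the $O(N^2)$ values of
$m$. The pair $(v_1,v_2)$ then contributes
$$
\ll\sum_{t,u}\theta\left((u+tv_2+v_2^2)\overline j\right)+HN^2
\ll N\sum_{|m|\le4N^2}\theta(m\overline j)+HN^2 .
$$
Each $j$ comes from at most $U$ pairs, so~\eqref{eq:frac} gives
$$
W\ll U^2N^3\left(U^{-1}+p^{\eta-\delta_1}+p^{-\eps}\right).
$$
We insert this in~\eqref{eq:S} and take $\eta$ sufficiently small in terms of
$\delta_1$ and $\eps$. This saves a power of $p$ in $S$, and completes the proof.
\qed

\section{Proof of Theorem~\ref{thm:large}}

\subsection{A level of distribution}
Put $k=n-1$ and $Z=p^{4m/(n^2-n)}$, so that
$$
Z^{k(k+1)/2}=p^{2m},\qquad Z^k=p^{4m/n}<p,\qquad T:=N/Z\ge p^\eps .
$$
In this section $g$ denotes a monic polynomial over $\F_p$, and divisibility by $g$
is understood after reduction modulo $p$.

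\begin{lemma}\label{lem:level}
Let $\cC\subseteq\cB_k(nN)$ be the set of integer points of a box, let
$F\in\Z[X]$, and let $j$ be an integer prime to $p$. Then
$$
\sum_{\deg g\le2m}\left|\sharp\{h\in\cC:\ g\mid F+jh\}-p^{-\deg g}\,\sharp\cC\right|
\ll N^{k(k+1)/2}p^{-\eps}.
$$
\end{lemma}

\begin{proof}
Let $\Lambda_g\subseteq\Z^k$ be the lattice of polynomials
$c_1X^{k-1}+\dots+c_k$ divisible by $g$. Since $\deg g\le k$, its index is
$p^{\deg g}$, and the $h\in\Z^k$ with $g\mid F+jh$ form one of its cosets.

The box $\cK=\{|c_i|\le Z^i\}$ has volume $2^kp^{2m}$. By Minkowski's theorem it
contains a non-zero point of every $\Lambda_g$ with $\deg g\le2m$. On the other
hand, a non-zero integer point of $\cK$ is non-zero modulo $p$, and so has at most
$2^k$ divisors $g$. Hence
$$
\sum_{\deg g\le2m}\sharp(\Lambda_g\cap\cK)
\le2\sum_{\deg g\le2m}\bigl(\sharp(\Lambda_g\cap\cK)-1\bigr)\ll p^{2m}.
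$$
Since $TZ^i\le N^i$, we can split $\cC$ into $O(N^{k(k+1)/2}T^{-k}p^{-2m})$ boxes
with sides at most $TZ^i$. We place their faces at half-integers, so that the
volume of each is its number of integer points. By Lemma~\ref{lem:lattice}, each box
contributes $O(T^{k-1}p^{2m})$ to the sum. The total is $O(N^{k(k+1)/2}/T)$.
\end{proof}

\subsection{The sieve}
Let $\cP$ be the set of monic irreducible $P\in\F_p[X]$ modulo which $X$ is not a
square. It has $p^i/(2i)+O(p^{i-1})$ elements of degree $i$. The polynomial
$\det A\cdot\Disc A$ is not identically zero modulo $p$, so it vanishes modulo $p$
for only $O(N^{n^2-1})$ matrices of $\M_n(N)$. If any other $A$ is a square, then it
is a square in its centraliser $\F_p[A]\simeq\F_p[X]/(f_A)$, and so $f_A$ has no
factor in $\cP$.

We use the weights $\lambda_g$ of the Selberg sieve (see~\cite[Chapter~6]{IK}),
supported on the squarefree products $g$ of elements of $\cP$ with $\deg g\le m$.
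They satisfy $\lambda_1=1$, $|\lambda_g|\le1$ and
$$
\sum_{g_1,g_2}\lambda_{g_1}\lambda_{g_2}p^{-\deg\operatorname{lcm}(g_1,g_2)}=\frac1G,
\qquad G=\sum_g\prod_{P\mid g}\frac1{p^{\deg P}-1},
$$
where $g$ runs over the same products. Up to $O(1/p)$, the number $G$ is the sum of
the first $m+1$ coefficients of $\exp\left(\sum_i z^i/(2i)\right)=(1-z)^{-1/2}$.
Therefore
\begin{equation}\label{eq:G}
G=\frac{2m+1}{4^m}\binom{2m}m+O(1/p)\ge\frac{2m+1}{2\sqrt m}+O(1/p).
\end{equation}
For monic $f\in\Z[X]$ of degree $n$, define the bounded function
$$
\phi(f)=\Bigl(\sum_{g\mid f}\lambda_g\Bigr)^2-\frac1G .
$$
The number of $A\in\M_n(N)$ outside $\mathcal M_n^{\ne\square}(p)$ is at most
$$
N^{n^2}/G+\sum_{A\in\M_n(N)}\phi(f_A)+O(N^{n^2-1}).
$$
As $(2m+1)/(2\sqrt m)>\sqrt m$, it suffices by~\eqref{eq:G} to show that the sum
over $A$ is $o(N^{n^2})$.

\subsection{From matrices to polynomials}
Adding $v$ to the last diagonal entry of $A$ turns $f_A$ into $f_A-vh_A$. We average
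over $1\le v\le U=\lfloor N^{1/2}\rfloor$. By Proposition~\ref{prop:fibre} and
Cauchy's inequality,
\begin{equation}\label{eq:phi}
\sum_{A\in\M_n(N)}\phi(f_A)\ll N^\eta U^{-1}\left(N^{n^2}W\right)^{1/2}
+N^{n^2-\delta}+N^{n^2-1/2},
\end{equation}
where $\delta=\delta(\eta)>0$ and
$$
W=\sum_{v_1,v_2\le U}\ \sum_{f\in X^n+\cB_n(nN)}\ \sum_{h\in X^k+\cB_k(nN)}
\phi(f-v_1h)\,\phi(f-v_2h).
$$
The terms with $v_1=v_2$ give $O(UN^{n^2})$. For $v_1\ne v_2$, fix $F=f-v_1h$, which
takes $O(N^\nu)$ values. Each coefficient of $f=F+v_1h$ involves at most one
coefficient of $h$, so $h-X^k$ now runs over a box $\cC\subseteq\cB_k(nN)$. The
function $\phi(f)$ is a linear combination, with bounded coefficients, of the
functions $\mathbf 1_{g\mid f}-p^{-\deg g}$ with $\deg g\le2m$. Hence
Lemma~\ref{lem:level} gives
$$
\sum_{h\in X^k+\cC}\phi\bigl(F+(v_1-v_2)h\bigr)\ll N^{n^2-\nu}p^{-\eps}.
$$
Thus $W\ll U^2N^{n^2}(U^{-1}+p^{-\eps})$. Taking $\eta$ small in~\eqref{eq:phi}
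completes the proof. \qed

\section{Proofs of Theorems~\ref{thm:torus} and~\ref{thm:prim}}

\subsection{Complete sums}
Write $\LL=\F_p[Y]/(Y^2-\omega)$ with $\omega\in\F_p^*$, and let $z(y)=(1+yY)/2$. For
$x\in\F_p$ put
$$
F_\psi(x)=\sum_{\substack{y\in\F_p^*\\ \omega y^2=x}}\psi(z(y)).
$$
Then $|F_\psi|\le2$. If $t=\Tr A$ is prime to $p$, we have
\begin{equation}\label{eq:KF}
K_\psi(A)=\psi(t)\,F_\psi\left(\overline t^{\,2}\Disc A\right).
\end{equation}

\begin{lemma}\label{lem:Weil}
Let $\psi$ be non-trivial, let $e_1,\dots,e_{2r}\in\{\pm1\}$, and let
$u_1,\dots,u_{2r}\in\F_p$ satisfy $u_1-u_i\notin\{0,1\}$ for all $i\ge2$. Then, with
an absolute constant $C$,
$$
\left|\sum_{x\in\F_p}\prod_{i=1}^{2r}F_{\psi^{e_i}}(x+u_i)\right|\le C^rp^{1/2}.
$$
\end{lemma}

\begin{proof}
Remove from the affine line the at most $4r$ points $-u_i$ and $1-u_i$. They
contribute at most $4^{r+1}r$. Let $\mathcal X$ be the cover of the remaining curve
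given by the equations $\omega y_u^2=x+u$, one for each distinct value $u$ among the
$u_i$. This cover is \'etale, tame, geometrically connected, and of degree at most
$4^r$. The rest of the sum splits into at most $4^r$ sums
$$
\sum_{\mathcal X(\F_p)}\psi\Bigl(\prod_{i=1}^{2r}z(\pm y_{u_i})^{e_i}\Bigr),
$$
according to the choice of signs at the repeated values of $u_i$.

Each summand is the trace function of a sheaf of rank one and finite order on
$\mathcal X$. It is the pull-back of the sheaf attached to $\psi$ by the Lang isogeny
of the torus $\operatorname{Res}_{\LL/\F_p}\mathbb G_m$; see~\cite{De}. Over
$\overline\F_p$ this torus is $\mathbb G_m^2$, the point $z(y)$ has coordinates
$(1\pm y\sqrt\omega)/2$, and the sheaf is a product of two Kummer sheaves, at least
one of which is non-trivial.

By hypothesis, the cover is unramified over $x=1-u_1$, and the coordinates of
$z(\pm y_{u_i})$ with $i\ge2$ are units there. Either coordinate of $z(y_{u_1})$ has a
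simple zero at some point over $1-u_1$ at which the other coordinate is a unit. So the
pull-back is ramified at one of these points, and is geometrically non-trivial. It is
tame, so its only non-zero cohomology group with compact support, $H^1_c$, has
dimension at most $4r\cdot4^r$. The Riemann Hypothesis for curves, due to Weil, gives
the result.
\end{proof}

\subsection{Preliminary transformations}
Assume that $\eps\le1/20$. Put $L=\exp((\log\log p)^3)$, and let $\cT$ be the set of
positive integers $t\le2N$ with a prime factor in $(L,p^\eps]$. As $2N<2p$, these
integers are prime to $p$. Let $\M^\flat$ be the set of $A\in\M_2(N)$ with
$\Tr A\in\cT$. An upper bound sieve shows that $\cT$ omits $O(N\log L/\log p)$
integers up to $2N$. Hence
\begin{equation}\label{eq:flat}
\sharp\left(\M_2(N)\setminus\M^\flat\right)\ll N^4\frac{(\log\log p)^3}{\log p}.
\end{equation}
Theorem~\ref{thm:torus} therefore follows from the next estimate.

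\begin{prop}\label{prop:flat}
For non-trivial $\psi$ and $p^{1/6+\eps}\le N<p$, we have
$$
\sum_{A\in\M^\flat}K_\psi(A)\ll N^4L^{-\eps/20}.
$$
\end{prop}

\begin{proof}
\emph{Step 1: removing the matrices.}
For $t\in\cT$ put
$$
\Phi_t(\xi)=\sum_{1\le D\le5N^2}F_\psi\left(\overline t^{\,2}D\right)\e(-\xi D),
\qquad \Phi_t^*=\max_\xi|\Phi_t(\xi)| .
$$
A matrix with trace $t$ has discriminant $(2a-t)^2+4bc$. By~\eqref{eq:KF}, the
matrices with trace $t$ contribute
$$
\psi(t)\int_0^1\Phi_t(\xi)\sum_{1\le a,\,t-a\le N}\e\left(\xi(2a-t)^2\right)
\sum_{1\le b,c\le N}\e(4\xi bc)\,d\xi .
$$
We apply H\"older's inequality with exponents $4$, $4$ and $2$. By Parseval's
identity, $\|\Phi_t\|_4^4\ll(\Phi_t^*)^2N^2$. Each of the equations
$x_1^2+x_2^2=x_3^2+x_4^2$ and $x_1x_2=x_3x_4$ has $O(N^2\log p)$ solutions with
$|x_i|\le N$. So the integral is $O((\Phi_t^*)^{1/2}N^2\log p)$. By Cauchy's
inequality, it now suffices to prove that
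\begin{equation}\label{eq:Phi}
\sum_{t\in\cT}\Phi_t^*\ll N^3L^{-\eps/8}\log p .
\end{equation}

\emph{Step 2: shifting the discriminant.}
Write $t=\ell s$ with a prime $\ell\in(L,p^\eps]$, and put $V=\lfloor L\rfloor$. We
shift $D$ by $s^2v\le4N^2/L$ and average over $1\le v\le V$. We then replace $-\xi s^2$
by the nearest multiple of $V^{-2}$. This gives
$$
\Phi_t^*\ll\frac{N^2}L+\frac1V\sum_{D\le5N^2}M_\ell\left(\overline s^{\,2}D\right),
$$
where
$$
M_\ell(x)=\max_{1\le j\le V^2}\left|\sum_{v=1}^V
F_\psi\left(\overline\ell^{\,2}(x+v)\right)\e\left(jv/V^2\right)\right| .
$$
Let $I_\ell(x)$ be the number of pairs of positive integers $s\le2N/\ell$ and
$D\le5N^2$ with $D\equiv xs^2\pmod p$. Then
\begin{equation}\label{eq:IM}
\sum_{t\in\cT}\Phi_t^*\ll\frac{N^3}L
+\frac1V\sum_{L<\ell\le p^\eps}\ \sum_{x\in\F_p}I_\ell(x)M_\ell(x).
\end{equation}

\emph{Step 3: moments.}
Put $Q=N^3/\ell$. We claim that
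\begin{equation}\label{eq:I}
\sum_xI_\ell(x)\ll Q,\qquad \sum_xI_\ell(x)^2\ll Q^2p^{-1/2-\eps}.
\end{equation}
The first bound is clear. For $N>p^{1/3}$ the second follows from
$I_\ell(x)\ll(N/\ell)(1+N^2/p)\ll Qp^{-2/3}$. For $N\le p^{1/3}$ we count the solutions
of $D_1s_2^2=D_2s_1^2+ip$, where $i\ll N^4/p$. Once $D_2$, $s_1$ and $i$ are fixed,
there are $p^{o(1)}$ choices for $D_1$ and $s_2$. The count is therefore at most
$$
Q\left(1+N^4/p\right)p^{o(1)}\le Q^2\left(N^{-3}+N/p\right)p^{\eps+o(1)},
$$
which gives~\eqref{eq:I} because $N^3\ge p^{1/2+3\eps}$.

Next we bound $M_\ell(x)^{2r}$ by the sum over $j$ and expand the power. There are at
most $r^{2r}V^r$ tuples $(v_1,\dots,v_{2r})$ in which no value occurs exactly once. To
every other tuple Lemma~\ref{lem:Weil} applies after relabelling, with
$u_i=\overline\ell^{\,2}v_i$, because $0<\ell^2-(v_1-v_i)<p$. Hence
\begin{equation}\label{eq:M}
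\sum_xM_\ell(x)^{2r}\le V^2\left((2r)^{2r}V^rp+C^rV^{2r}p^{1/2}\right).
\end{equation}
We combine~\eqref{eq:I} and~\eqref{eq:M} by H\"older's inequality and use
$V^2\le p^{\eps/2}$. With an implied constant independent of $r$, we get
\begin{align*}
\sum_xI_\ell(x)M_\ell(x)
&\le\Bigl(\sum_xI_\ell(x)\Bigr)^{1-1/r}
\Bigl(\sum_xI_\ell(x)^2\sum_xM_\ell(x)^{2r}\Bigr)^{1/(2r)}\\
&\ll QV\left(rV^{-1/2}p^{1/(4r)}+p^{-\eps/(4r)}\right).
\end{align*}
For $r=\lceil\log p/\log V\rceil$ the last bracket is
$\ll V^{-1/4}\log p+V^{-\eps/8}\ll L^{-\eps/8}$. Summing over $\ell$
in~\eqref{eq:IM} gives~\eqref{eq:Phi}.
\end{proof}

\subsection{Deduction of Theorem~\ref{thm:prim}}
We say that $A$ has \emph{type} $\LL$ if $p\nmid\det A\cdot\Disc A$ and
$\F_p[A]\simeq\LL$. All but $O(N^3)$ matrices of $\M_2(N)$ have one of the two types.
By~\eqref{eq:disc} and~\eqref{eq:flat}, the number of $A\in\M^\flat$ of type $\LL$ is
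$$
X_\LL=\left(\frac12+O\left(\frac{(\log\log p)^3}{\log p}\right)\right)N^4 .
$$
Such a matrix is a $d$-th power in $\GL(2,\F_p)$ exactly when it is one in $\F_p[A]$.
So the indicator function of the $d$-th powers of type $\LL$ is the average of
$K_\psi/2$ over the characters $\psi$ of $\LL^*/(\LL^*)^d$. By
Proposition~\ref{prop:flat}, the number of these matrices in $\M^\flat$ is
\begin{equation}\label{eq:Ad}
\frac{X_\LL}{[\LL^*:(\LL^*)^d]}+O\left(N^4L^{-\eps/20}\right),
\end{equation}
uniformly in $d$. The two indices are $\gcd(d,p-1)^2$ and $\gcd(d,p^2-1)$. Together
with~\eqref{eq:flat}, this proves the first assertion.

A matrix is primitive exactly when it has type $\LL=\F_{p^2}$ and is not a $q$-th power
for any prime $q\mid p^2-1$. There are $O(\log p)$ such primes, and the sum $\sigma$ of
their reciprocals is $O(\log\log p)$. We truncate the inclusion-exclusion formula at $R$
prime factors and use~\eqref{eq:Ad}. By the Bonferroni inequalities, the number of
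primitive matrices in $\M^\flat$ is
$$
X_\LL\prod_{q\mid p^2-1}\left(1-\frac1q\right)
+O\left(N^4\frac{\sigma^R}{R!}+N^4L^{-\eps/20}(\log p)^{2R}\right).
$$
Take $R=\lceil C_0\log\log p\rceil$ with a large constant $C_0$. Both error terms are
then $O(N^4/\log p)$, and~\eqref{eq:flat} completes the proof. \qed

\section{Comments}

We expect Theorems~\ref{thm:58} and~\ref{thm:prim} to hold for $N\ge p^\eps$, and our
method falls short of this. It stops when the $N^\nu$ available eigenvalues could all lie
in the exceptional set of Lemma~\ref{lem:exc}. For $H$ slightly above $p^{1/4}$, that
lemma amounts to the Burgess bound for an interval in arbitrary position.

For $n\ge3$ we do not obtain an asymptotic formula for the number of non-squares. It
would require control of all the irreducible factors of $f_A$ modulo $p$, whereas
Lemma~\ref{lem:level} reaches only those of degree up to about $n^2\log N/(2\log p)$.

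Finally, the shift $A\mapsto A+vI$ moves only the diagonal. Theorem~\ref{thm:eig}
therefore remains true, with the same proof, if each matrix carries an arbitrary bounded
weight depending on its off-diagonal entries.

\begin{thebibliography}{99}

\bibitem{Bu} D. A. Burgess, On character sums and primitive roots,
\emph{Proc. London Math. Soc.} (3) \textbf{12} (1962), 179--192.

\bibitem{Da} H. Davenport, On a principle of Lipschitz,
\emph{J. London Math. Soc.} \textbf{26} (1951), 179--183.

\bibitem{De} P. Deligne, Applications de la formule des traces aux sommes
trigonom\'etriques, in \emph{Cohomologie \'etale (SGA $4\frac12$)},
Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem{Ek} T. Ekedahl, An infinite version of the Chinese remainder theorem,
\emph{Comment. Math. Univ. St. Paul.} \textbf{40} (1991), 53--59.

\bibitem{FS} \'E. Fouvry and I. E. Shparlinski, On character sums with determinants,
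arXiv:2210.15761.

\bibitem{FSX} \'E. Fouvry, I. E. Shparlinski and P. Xi, Tridimensional character sums
with polynomial arguments and applications, arXiv:2610.01524.

\bibitem{GR} S. Ganguly and C. S. Rajan, Singular Gauss sums, Polya--Vinogradov
inequality for $\GL(2)$ and growth of primitive elements,
\emph{Math. Ann.} \textbf{386} (2023), 943--985.

\bibitem{HB} D. R. Heath-Brown, Burgess's bounds for character sums, in
\emph{Number Theory and Related Fields}, Springer, 2013, 199--213.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc., Providence, RI, 2004.

\bibitem{LM} C. G. Latimer and C. C. MacDuffee, A correspondence between classes of
ideals and classes of matrices, \emph{Ann. of Math.} \textbf{34} (1933), 313--316.

\bibitem{OAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane
$\Re s>7/8$, preprint, September 2026.

\bibitem{Sh} X. Shao, Character sums over unions of intervals,
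\emph{Forum Math.} \textbf{27} (2015), 3017--3026.

\end{thebibliography}

\end{document}
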